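# Keep the Longest Chains: A Short Proof of the Tight Bounds for Sorting Under Partial Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hoog and Rutschmann showed that a partial order $P$ on $n$ elements, given by an oracle, can be preprocessed in $O(n^{1+1/c})$ time so that any linear extension can then be recovered in $O(c\log e(P))$ time. We give a short proof from first principles. The preprocessing is one recursion that keeps a few longest chains and discards everything else. The proof uses no graph entropy, Dilworth's theorem, bounded-width poset sorting, finger search trees or adaptive heaps. We also give a short proof of the matching lower bound.

## 1. Introduction

Let $P=(X,\prec)$ be a partial order on $n\ge2$ elements, and let $e(P)$ be its number of linear extensions. An algorithm must recover an unknown linear extension $L$ in two phases. In the *preprocessing phase* it may ask *$P$-queries* "is $x\prec y$?". In the *sorting phase* it may make *comparisons* "is $x<_Ly$?". We work on a RAM, each query takes constant time, and logarithms are base 2. In the worst case, $\log e(P)$ comparisons are necessary.

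We reprove the main theorem of van der Hoog and Rutschmann [8].

**Theorem 1.** *For every constant $c\ge1$, there is a deterministic algorithm that preprocesses $P$ in $O(n^{1+1/c})$ time and then recovers $L$ with $O(c\log e(P))$ comparisons and time. The output is a leaf-linked balanced binary tree on $X$.*

The sorting phase makes no $P$-queries, and its hidden constant does not depend on $c$. If $e(P)=1$, it just returns a precomputed pointer. The matching lower bound of [8] is Theorem 2 in Section 4.

### Previous work

Fredman [5] introduced the problem. Kahn and Saks [10] showed that $O(\log e(P))$ comparisons suffice, and Kahn and Kim [9] achieved this in polynomial time. Cardinal, Fiorini, Joret, Jungers and Munro [3] obtained $O(n^{2.5})$ preprocessing time by merging the chains of a greedy chain decomposition.

To my knowledge, the proof in [8] is the only previous proof of Theorem 1. Its preprocessing combines four procedures:

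1. a mergesort that cancels incomparable pairs, to find a nearly longest chain;
2. a procedure that extracts large antichains;
3. a second mergesort, based on Dilworth's theorem and the peeling algorithm of Daskalakis et al. [4], to cover the remainder by few chains;
4. a greedy chain decomposition of that remainder.

Its sorting phase uses finger search trees, and its analysis imports graph entropy theorems from [2, 3, 9].

When $P$ is given as an explicit directed acyclic graph, there are simple algorithms with elementary analyses [6, 7]. In that model Rutschmann [12] recently achieved linear preprocessing time and $O(\log e(P))$ sorting time, using a new heap. These algorithms need the graph, or at least a topological order. With an oracle, finding a topological order takes $\Omega(n^2)$ queries, even if at most one pair is comparable. So they do not supply the preprocessing that Theorem 1 requires.

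### What is new

The theorems are those of [8]. The contribution is a simpler algorithm and proof.

We replace all four procedures by one recursion: *solve both halves, greedily keep $w$ longest chains, and discard the rest.* The key observation, Lemma 2, is that the discarded elements contain no long chain. This shows both that the first chain kept is nearly longest and that the discarded elements can be sorted from scratch. One weighting argument then pays for the kept and discarded elements together.

Every lemma is proved in full, but several ideas are borrowed:

- The recursion has the mergesort shape of [4, 8]. Its truncation is modelled on mergeable heavy-hitter summaries [1, 11].
- Merging greedy chains and treating the longest one separately comes from [3].
- Lemma 1(a) and its proof are from [7].
- Lemma 3 is a known consequence of Stanley's work on the chain polytope [9, 13]. We use the random-point argument of [6].
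- The square-root weights in Lemma 4 come from [2].
- The counting in Lemma 5, and the use of hidden elements in Section 4, come from [8].

## 2. The algorithm

Set
$$t=\lceil n^{1/(3c)}\rceil,\qquad w=t\lceil\log n\rceil .$$
Chains are stored as sorted doubly linked lists.

> **Chains**$(S)$
>
> 1. If $|S|=1$, return the single chain $S$.
> 2. Split $S$ into two halves and call Chains on each. Let $U$ be the union of the at most $2w$ chains returned.
> 3. Remove a longest chain from $U$. Do this $w$ times, or until $U$ is empty.
> 4. Return the removed chains in order, and *discard* what is left of $U$.

**Preprocessing.** Run Chains$(X)$. Let $C_1,C_2,\dots$ be the chains returned, and let $R$ be the set of elements discarded in all calls. Put
$$Y=X\setminus C_1,\qquad m=|Y|.$$
Store $C_1=(z_1\prec z_2\prec\cdots)$ in the linked leaves of a balanced binary tree, with an array of pointers to the leaves. For each $y\in Y$, the elements of $C_1$ below $y$ in $P$ form a prefix. Find its length $a(y)$ by binary search.

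**Sorting.**

1. *Merge.* The chains $C_2,C_3,\dots$ and the singletons of $R$ partition $Y$ into sorted lists. The *rank* of a list of length $\ell$ is $\lfloor\log\ell\rfloor$. While two lists have equal rank, merge them in linear time. Then merge the remaining lists from shortest to longest. This gives $y_1<_L\dots<_Ly_m$.

2. *Search.* Set $p_0=0$. For $i=1,\dots,m$, find the number $p_i$ of elements of $C_1$ that precede $y_i$ in $L$. We know that $p_i$ is at least
$$s_i=\max\{p_{i-1},a(y_i)\}.$$
Compare $y_i$ with $z_{s_i+1},z_{s_i+2},z_{s_i+4},\dots$ until we overshoot or leave the array, and finish by binary search.

3. *Output.* Assign each $y_i$ to the leaf $z_{\max\{p_i,1\}}$. Replace each leaf that received elements by a balanced tree on itself and those elements, whose order is now known. Update the leaf links.

The result is a leaf-linked tree in the order $L$, of height at most $2\lceil\log n\rceil$. It remains to bound the running time.

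## 3. Proof of Theorem 1

For $U\subseteq X$, the *height* $h(U)$ is the size of a longest chain in $U$. Fix a longest chain $K$ of $P$, and put $k=n-|K|$.

### 3.1 Preprocessing

**Lemma 1.**

*(a) $k\le\log e(P)$.*

*(b) If a nonempty set $U$ is given as at most $2w$ disjoint sorted chains, then a longest chain of $U$ can be found and deleted from these lists in $O(w^2h(U))$ time.*

*Proof.* Split $U$ into layers $A_1,\dots,A_h$ by repeatedly removing all minimal elements. Each layer is an antichain, and each element of $A_{j+1}$ lies above an element of $A_j$. Hence $h=h(U)$, and walking down from $A_h$ gives a longest chain.

(a) Take $U=X$. Listing the layers in turn, each in any order, gives a linear extension. Thus
$$e(P)\ge\prod_j|A_j|!\ge\prod_j2^{|A_j|-1}=2^k.$$

(b) Keep a cursor at the first element of each list that is not yet in a layer. The next layer consists of the cursor elements that lie above no other cursor element, so it is found in $O(w^2)$ time. Each layer has at most $2w$ elements, so walking down and deleting the chain costs $O(w)$ per layer. ∎

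By (b), step 3 of Chains costs $O(w^2)$ per element removed. Each level of the recursion therefore costs $O(nw^2)$. The remaining preprocessing costs $O(n\log n)$, so the total is
$$O(nw^2\log n)=O\big(n^{1+2/(3c)}\log^3n\big)=O(n^{1+1/c}).$$

**Lemma 2.** *We have $h(R)\le k/t$ and $k\le m\le2k$.*

*Proof.* Consider a call Chains$(S)$ that returns $D_1,\dots,D_w$ and discards a nonempty set $D$. Let $U$ be the set formed in its step 2. Since $U\cap K$ is a chain, $|D_1|\ge|U\cap K|$.

A longest chain of $D$ was available at every greedy choice. So each of the $w$ disjoint sets $D_2,\dots,D_w,D$ has at least $h(D)$ elements. Therefore
$$w\,h(D)\le|U\setminus D_1|\le|U\setminus K|\le|S\setminus K|.$$
Sum this over all calls that discard something. Height is subadditive under unions, and each of the $k$ elements outside $K$ belongs to at most $\lceil\log n\rceil$ such calls. Hence $h(R)\le k\lceil\log n\rceil/w=k/t$.

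The chain $K\setminus R$ was available when the top call chose $C_1$. Thus
$$|K|\ge|C_1|\ge|K|-h(R)\ge|K|-k,$$
which says that $k\le m\le2k$. ∎

Together with Lemma 1(a), this gives
$$m\le2\log e(P).\tag{1}$$
If $m=0$, the stored tree is already the answer. Assume from now on that $m\ge1$.

### 3.2 The cost of merging

Let $\ell(y)$ be the length of the initial list containing $y\in Y$. Merging two lists of equal rank raises the rank by one. So $y$ takes part in at most $1+\log(m/\ell(y))$ such merges.

The lists that remain have distinct ranks, so the costs of the final merges are bounded by a geometric series with sum $O(m)$. Keeping the lists in buckets by rank makes the bookkeeping $O(m)$ as well. The merge step therefore takes time
$$O\Big(m+\sum_{y\in Y}\log\frac m{\ell(y)}\Big).\tag{2}$$

To bound this sum, we use one lower bound on $e(P)$.

**Lemma 3.** *Give each $y\in Y$ a weight $f(y)>0$. If every chain in $Y$ has total weight at most $W$, then*
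$$e(P)\ge m!\prod_{y\in Y}\frac{f(y)}W .$$

*Proof.* Let $F(y)$ be the largest weight of a chain in $Y$ with top element $y$. Define the interval
$$I_y=\big(F(y)-f(y),\,F(y)\big)\subseteq(0,W).$$
If $x\prec y$, then $F(x)\le F(y)-f(y)$, so $I_x$ lies to the left of $I_y$.

Give each $y$ an independent uniform point in $(0,W)$. The points define a uniformly random order of $Y$. With probability $\prod_y(f(y)/W)$, every point lands in its own interval, and then this order respects $P$. So at least $m!\prod_y(f(y)/W)$ orders of $Y$ respect $P$.

Each such order extends to a linear extension of $P$, because its union with $P$ is acyclic. Indeed, by transitivity of $P$, any cycle could be shortcut to a cycle inside $Y$. ∎

**Lemma 4.** $\displaystyle\sum_{y\in Y}\log\frac m{\ell(y)}\le27c\log e(P)$.

*Proof.* Define
$$f(y)=\begin{cases}t&\text{if }y\in R,\\ \sqrt{m/\ell(y)}&\text{if }y\in Y\setminus R.\end{cases}$$
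Let $Z\subseteq Y$ be a chain. By Lemma 2, $Z\cap R$ has weight at most $t\,h(R)\le k\le m$.

List $Z\setminus R$ as $u_1,u_2,\dots$ in reverse order of removal by the top call, breaking ties arbitrarily. When that call chose the chain containing $u_j$, the chain $\{u_1,\dots,u_j\}$ was still available. Hence $\ell(u_j)\ge j$, and $Z\setminus R$ has weight at most
$$\sum_{j=1}^m\sqrt{m/j}\le2m.$$

So Lemma 3 applies with $W=3m$. Since $m!\ge(m/3)^m$, it gives $\prod_yf(y)\le9^me(P)$. By (1),
$$\sum_{y\in Y}\log f(y)\le4m+\log e(P)\le9\log e(P).$$
Finally, $m/\ell(y)\le f(y)^{3c}$ for every $y$. On $R$ this holds because $m\le n\le t^{3c}$. Elsewhere it holds because $m/\ell(y)=f(y)^2\ge1$. Taking logarithms and summing proves the lemma. ∎

### 3.3 The cost of searching

Put $d_i=p_i-s_i+1$. The search for $y_i$ takes $O(1+\log d_i)$ time.

**Lemma 5.** $\prod_{i=1}^md_i\le e(P)$.

*Proof.* Choose any integers $q_i\in[s_i,p_i]$. There are $\prod_id_i$ choices. Since $q_{i-1}\le p_{i-1}\le s_i\le q_i$, each choice defines a different interleaving of $C_1$ with $y_1,\dots,y_m$, in which exactly $q_i$ elements of $C_1$ precede $y_i$.

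This interleaving respects $P$ within $C_1$ and within $Y$. If $z_j\prec y_i$, then $j\le a(y_i)\le q_i$. If $y_i\prec z_j$, then $j>p_i\ge q_i$. So it is a linear extension of $P$. ∎

By (1), (2) and Lemma 4, the merge step takes $O(c\log e(P))$ time. By (1) and Lemma 5, the search step takes $O(\log e(P))$ time. In the output step, the elements assigned to any one leaf are consecutive in $y_1,\dots,y_m$, so this step takes $O(m)=O(\log e(P))$ time. The time also bounds the number of comparisons. **This proves Theorem 1.** ∎

## 4. The matching lower bound

The next theorem contains Theorems 2 and 3 of [8], which are stated there for $c\ge3$, with the same constants.

**Theorem 2.** *Fix $c>1$, let $n$ be sufficiently large, and put $r=\lceil n^{1/c}\rceil$. Let $\mathcal F$ consist of all pairs $(P,L)$ in which $P$ is a disjoint union of $r$ nonempty, mutually incomparable chains and $L$ extends $P$. Call a run successful if it*

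- *makes at most $n^{1+1/c}/48$ preprocessing queries,*
- *then makes at most $c\log e(P)/73$ queries to the two oracles together, and*
- *outputs $L$.*

*On a uniformly random member of $\mathcal F$, every algorithm, even a randomized one, succeeds with probability less than $1/4$.*

*Proof.* By fixing its coins and cutting off its preprocessing, we may assume that the algorithm is deterministic and always makes at most $nr/48$ preprocessing queries, each on two distinct elements.

*The input.* Choose a linear order $L$ and a colouring $\chi:X\to\{1,\dots,r\}$ independently and uniformly. Put $x\prec y$ if $x<_Ly$ and $\chi(x)=\chi(y)$. All colours occur with probability at least $1-r(1-1/r)^n=1-o(1)$. Conditioned on this, $(P,L)$ is uniform in $\mathcal F$. It therefore suffices to bound the unconditioned success probability by $3/14+o(1)$.

A linear extension is determined by its sequence of colours, so $e(P)\le r^n$. For large $n$ this gives $c\log e(P)\le2n\log n$. A successful sorting phase thus makes at most $b=(n\log n)/36$ queries.

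*Many elements stay hidden.* Call a preprocessing query a *hit* if its two elements have the same colour. Call $x$ *hidden* if it is in no hit. Call $x$ *lucky* if one of the first $\lfloor r/8\rfloor$ queries involving it is a hit.

Fix $L$ and all colours except $\chi(x)$. Simulate the preprocessing, answering "no" to every query involving $x$ and answering the others truthfully. This simulation does not depend on $\chi(x)$. It asks the same queries as the real run up to and including the first hit involving $x$. So $x$ is lucky only if it has the colour of one of its first $\lfloor r/8\rfloor$ partners in the simulation. This has probability at most $1/8$.

By Markov's inequality, more than $7n/12$ elements are lucky with probability at most $3/14$. The number of elements that occur in more than $r/8$ queries is at most $2(nr/48)/(r/8)=n/3$. Every element of neither kind is hidden. So, except with probability at most $3/14$, at least $n/12$ elements are hidden.

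*Hidden elements must still be sorted.* Keep $\chi$ fixed and permute the hidden elements among their positions in $L$. No preprocessing answer changes: non-hits are still answered "no", and hits involve only unmoved elements. In particular, the hidden set stays the same.

The inputs $(\chi,L)$ therefore split into classes. A class with $H$ hidden elements consists of $H!$ equally likely inputs, all with the same preprocessing run and with different orders $L$. After that run, at most $2^b$ outputs can be reached with at most $b$ yes/no queries. In a class with $H\ge n/12$, the success probability is thus at most
$$\frac{2^b}{\lceil n/12\rceil!}=2^{(1/36-1/12+o(1))\,n\log n}=o(1).$$
The total success probability is at most $3/14+o(1)<1/4$. ∎
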